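\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Dbc}{D^b_c}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Generic vanishing via vanishing cycles]{Generic vanishing on abelian varieties via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kr\"amer and Weissauer that a perverse sheaf on a complex abelian variety, twisted by any character outside finitely many translates of proper subtori, has hypercohomology only in degree zero. The proof rests on local properties of vanishing cycles, applied to primitives of holomorphic one-forms. It works on every compact complex torus and for coefficients of any characteristic, and it gives the linearity of all cohomology jump loci in the same generality.
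\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex torus of dimension $g$, for instance a complex abelian variety, and let $\Lambda$ be an algebraically closed field. We write $\Dbc(X,\Lambda)$ for the bounded derived category of analytically constructible complexes and $\Perv(X,\Lambda)$ for the abelian category of perverse sheaves. A point $\chi$ of the algebraic torus $\Pi(X)=\Hom(\pi_1(X,0),\Lambda^*)$ is the monodromy of a rank one local system $L_\chi$, and we put $K_\chi=K\otimes_\Lambda L_\chi$ for any complex $K$. If $A\subseteq X$ is a complex subtorus, then pull-back identifies $\Pi(X/A)$ with the group of characters that are trivial on $\pi_1(A,0)$, an algebraic subtorus of codimension $2\dim(A)$ in $\Pi(X)$.

Our goal is a short proof of the following result. For abelian varieties and $\Lambda=\bbC$ it is the main theorem of Kr\"amer and Weissauer~\cite[th.~1.1]{KW}.

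\begin{thm}\label{thm:main}
For every $P\in\Perv(X,\Lambda)$ there are finitely many non-zero complex subtori $A_\nu\subseteq X$ and characters $\chi_\nu\in\Pi(X)$ such that
\[
 H^i(X,P_\chi)=0 \quad\text{for all } i\neq 0 \text{ and all } \chi\notin\bigcup_\nu\,\chi_\nu\cdot\Pi(X/A_\nu).
\]
\end{thm}

As in~\cite{KW}, a finite (possibly empty) union of cosets of this form is called {\em thin}, and {\em most} characters means all those outside some thin set. In section~\ref{sec:spectrum} we also recover the two refinements announced in the introduction of~\cite{KW}: the set of characters for which vanishing fails is itself thin, and for perverse sheaves of geometric origin it consists of torsion cosets.

\medskip

The proof in~\cite{KW} combines the decomposition and hard Lefschetz theorems for arbitrary semisimple perverse sheaves with the theory of super Tannakian categories. It also needs the classification of simple perverse sheaves of Euler characteristic zero, which on non-simple abelian varieties is a theorem of Weissauer proved with methods from positive characteristic~\cite{WeDeg}; see also~\cite{WeFin}. Schnell~\cite{Sch} found a second proof, based on the Fourier-Mukai transform for $\mathcal D$-modules and on Simpson's work on moduli spaces of rank one local systems. Bhatt, Schnell and Scholze~\cite{BSS} gave a very short argument via Artin vanishing on the universal cover, valid for all complex tori and coefficient fields. It yields vanishing on a dense Zariski open set of characters, but does not confine the exceptions to translates of subtori. Roy Choudhury and Shuddhodan~\cite{RS} have recently obtained generic vanishing with sharp codimension bounds over algebraically closed base fields of any characteristic.

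\medskip

We use none of these results. Our tool is the functor of vanishing cycles for a local primitive of a holomorphic one-form. It is $t$-exact and commutes with proper direct images, so it can be used to test whether a perverse direct image is zero. We do this twice. For the addition map $X^n\to X$ and a general form, the vanishing cycles of $P^{\boxtimes n}$ have finite support. Hence the convolution powers of $P$ are perverse up to terms that we call negligible (section~\ref{sec:convolution}). For a negligible perverse sheaf and a general form on a suitable quotient $X/A$, the vanishing cycles form a non-zero local system on a coset of $A$. After a twist, the direct image on $X/A$ therefore has perverse cohomology in the lowest possible degree, and a simple perverse sheaf with this property comes from $X/A$ (section~\ref{sec:negligible}). The theorem then follows from the K\"unneth formula (section~\ref{sec:proof}).

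\medskip

Several ideas are borrowed. The final step with the $(g+1)$-st convolution power is that of~\cite[lemma~8.2(a)]{KW}. The use of Gauss maps in this subject goes back to Franecki and Kapranov~\cite{FK}. Section~\ref{sec:convolution} is an elementary relative of Kr\"amer's microlocal fibre functor~\cite{Kr}, which is constructed with the vanishing theorem already at hand. Lemma~\ref{lem:gauss} is due to Weissauer~\cite{WeGauss} for abelian varieties, and our proof of it is a variant of the countability argument that Dutta, Hao and Liu~\cite[prop.~3.2]{DHL} adapted from Hacon and Kov\'acs. All these steps are proved below. What seems to be new is lemma~\ref{lem:fibre} and the resulting direct proof of the classification, and also the validity of theorem~\ref{thm:main} for arbitrary $X$ and $\Lambda$.

\section{Vanishing cycles}\label{sec:cycles}

We first list the textbook facts that enter the proof. They hold on arbitrary complex manifolds and have nothing to do with the group structure.

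\medskip

From the formalism of perverse sheaves (\cite{BBD}, \cite[ch.~X]{KS}, \cite{MS}) we need the following. External products and twists by local systems preserve perversity. On a compact complex manifold of dimension $g$, perverse sheaves have finite length, and their hypercohomology lies in degrees $-g,\dots,g$. If $q$ is a holomorphic fibre bundle whose fibre is a connected manifold of dimension $a$, then $q^*[a]$ is $t$-exact and preserves simple perverse sheaves. Indeed, it commutes with intermediate extensions, and irreducible local systems stay irreducible because the fibre is connected.

\medskip

Now let $h$ be a holomorphic function on a complex manifold $M$, and let $\iota$ be the inclusion of its zero locus. For any bounded complex $K$ of sheaves of $\Lambda$-vector spaces on $M$, constructible or not, put
\[
 \phi_h(K)\;=\;\iota_*\,\iota^*\,R\Gamma_{\{\re(h)\geq 0\}}(K).
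\]
We allow $h=0$, in which case $\phi_h(K)=K$. If $h$ is only defined on an open subset, we first restrict $K$ to that subset. For a proper holomorphic map $f:M'\to M$ and a local system $L$ on $M$ one has
\begin{equation}\label{eq:push}
 \phi_h\circ Rf_*\;\cong\;Rf_*\circ\phi_{h\circ f}
 \qquad\text{and}\qquad
 \phi_h(K\otimes L)\;\cong\;\phi_h(K)\otimes L,
\end{equation}
the first by proper base change and the second because $L$ is locally trivial.

Let $\MS(K)\subseteq T^*M$ be the micro-support of $K$, a closed conic subset; here complex covectors are identified with their real parts. For an irreducible closed analytic subset $Z\subseteq M$, the conormal variety $C_Z\subseteq T^*M$ is the closure of the conormal bundle of the smooth locus $Z_\reg$. It is irreducible of dimension $\dim(M)$. We use four properties.

\medskip

\begin{itemize}
\item[(V1)] {\em Exactness.} On constructible complexes $\phi_h$ is the usual functor of vanishing cycles, in the normalization that is $t$-exact for the perverse $t$-structure. See~\cite[sect.~8.6, ex.~VIII.13, cor.~10.3.13]{KS} and~\cite{MS}. \medskip

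\item[(V2)] {\em Support.} The stalk $\phi_h(K)_x$ is zero unless $(x,dh_x)\in\MS(K)$. This holds by the definition of the micro-support~\cite[sect.~5.1]{KS}. \medskip

\item[(V3)] {\em Micro-supports.} If $M$ is compact and $K\neq 0$ is constructible, then $\MS(K)$ is a non-empty conic Lagrangian analytic subset, that is, a finite union of conormal varieties~\cite[th.~8.5.5]{KS}. For external products one has $\MS(K_1\boxtimes K_2)\subseteq\MS(K_1)\times\MS(K_2)$ by~\cite[prop.~5.4.1]{KS}. \medskip

\item[(V4)] {\em Local model.} Let $Z\subseteq M$ be a closed submanifold and $p$ a point of its conormal bundle. Suppose that near $p$ the set $\MS(K)$ is contained in this bundle. Then there is a bounded complex $W$ of vector spaces such that $K$ is linked to the constant complex $W_Z$ on $Z$ by a finite zigzag of morphisms whose cones do not have $p$ in their micro-support~\cite[prop.~6.6.1(ii)]{KS}.
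\end{itemize}

\medskip

\noindent
If in (V4) we have $p\in\MS(K)$, then $W$ is not acyclic, since in a distinguished triangle the micro-support of each term lies in the union of the other two. If furthermore $p=(x,dh_x)$, then by (V2) and the closedness of micro-supports the functor $\phi_h$ kills the cones near $x$. Hence
\begin{equation}\label{eq:model}
 \phi_h(K)\;\cong\;\phi_h(W_Z)\quad\text{on a neighbourhood of } x.
\end{equation}

\section{Convolution powers}\label{sec:convolution}

We now return to the torus $X$ and show that a general one-form does not see the failure of perversity in a convolution power. Put $V=H^0(X,\Omega^1_X)$, so that $T^*X=X\times V$. A {\em local primitive} of $\omega\in V$ is a holomorphic function $h$ on an open subset of $X$ with $dh=\omega$.

\begin{defn}\label{def:negligible}
A perverse sheaf $N$ on $X$ is negligible if there is a dense set of forms $\omega\in V$ such that $\phi_h(N)=0$ for every local primitive $h$ of $\omega$.
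\end{defn}

Density refers to the classical topology. By (V1), all subquotients of a negligible perverse sheaf are negligible. The index formula of~\cite{FK} relates this notion to the vanishing of the Euler characteristic, but we will not need that.

For $n\geq 1$ let $s:X^n\to X$ be the addition map, and put $P^{*n}=Rs_*(P^{\boxtimes n})$.

\begin{prop}\label{prop:convolution}
If $P$ is perverse, then $\pH^j(P^{*n})$ is negligible for all $j\neq 0$.
\end{prop}

{\em Proof.} The projection $\MS(P)\to V$ is proper, and by (V3) its source is analytic of dimension at most $g=\dim(V)$. So for a dense set of forms $\omega$ the fibre
\[
 F\;=\;\{x\in X\mid (x,\omega)\in\MS(P)\}
\]
is finite. Let $h$ be a local primitive of such a form. Then $d(h\circ s)=(\omega,\dots,\omega)$, so by (V2) and (V3) the complex $\phi_{h\circ s}(P^{\boxtimes n})$ is supported in the finite set $F^n$. It is perverse by (V1), hence a sum of skyscraper sheaves in degree zero. The same then holds for its direct image under $s$, which is $\phi_h(P^{*n})$ by~\eqref{eq:push}. Using (V1) again we get
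\[
 \phi_h(\pH^j(P^{*n}))\;\cong\;\pH^j(\phi_h(P^{*n}))\;=\;0
\]
for all $j\neq 0$. \qed

\section{Proof of the vanishing theorem}\label{sec:proof}

The only other input is proposition~\ref{prop:negligible} below, whose proof does not depend on this section. It says that a simple negligible perverse sheaf has the form
\[
 N\;\cong\;L_\varphi\otimes q^*(Q)[\dim(A)]
 \quad\text{with}\quad q:X\to X/A,\quad A\neq 0.
\]
For such a perverse sheaf,
\begin{equation}\label{eq:acyclic}
 H^\bullet(X,N_\chi)\;=\;0\quad\text{for all}\quad\chi\notin\varphi^{-1}\cdot\Pi(X/A).
\end{equation}
Indeed, on each fibre of $q$ the complex $N_\chi$ is then a sum of shifts of a non-trivial local system of rank one. On a product of circles such a local system has no cohomology, so $Rq_*(N_\chi)=0$.

\medskip

{\em Proof of theorem~\ref{thm:main}.} Take $n=g+1$. The perverse sheaves $\pH^j(P^{*n})$ with $j\neq 0$ have altogether finitely many simple constituents, and these are negligible by proposition~\ref{prop:convolution}. Let $T$ be the union of the corresponding cosets in~\eqref{eq:acyclic}. This is a thin set, and for $\chi\notin T$ we have $H^\bullet(X,\pH^j(P^{*n})_\chi)=0$ for all $j\neq 0$.

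The map $s$ induces addition on fundamental groups, so $s^*L_\chi\cong L_\chi^{\boxtimes n}$. For $\chi\notin T$ we obtain isomorphisms of graded vector spaces
\[
 H^\bullet(X,P_\chi)^{\otimes n}\;\cong\;H^\bullet(X,(P^{*n})_\chi)\;\cong\;H^\bullet(X,\pH^0(P^{*n})_\chi),
\]
the first from the K\"unneth and projection formulas and the second from the perverse spectral sequence. The right hand side lies in degrees $-g,\dots,g$. If $H^i(X,P_\chi)\neq 0$, the left hand side is non-zero in degree $(g+1)\,i$. Therefore $i=0$. \qed

\section{Negligible perverse sheaves}\label{sec:negligible}

It remains to describe the simple negligible perverse sheaves. The next statement is our counterpart of~\cite[prop.~10.1(a)]{KW}, \cite{WeDeg} and~\cite[th.~7.6]{Sch}. For a complex subtorus $A\subseteq X$ we denote by $A^\perp\subseteq V$ the space of forms that vanish on $A$, and we identify it with the space of holomorphic one-forms on $X/A$.

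\begin{prop}\label{prop:negligible}
Let $N$ be a simple negligible perverse sheaf on $X$. Then there are a complex subtorus $A\subseteq X$ of dimension $a>0$ with quotient map $q:X\to X/A$, a perverse sheaf $Q$ on $X/A$ and a character $\varphi\in\Pi(X)$ such that
\[
 N\;\cong\;L_\varphi\otimes q^*(Q)[a].
\]
\end{prop}

{\em Proof.} Lemma~\ref{lem:fibre} below provides a subtorus $A$, say of dimension $a$, such that every form in some non-empty open subset of $A^\perp$ has a local primitive $h$ on $X/A$ with
\[
 \phi_{h\circ q}(N)\;\cong\;E[a]
\]
for a non-zero local system $E$ on one fibre $F=q^{-1}(b)$. For $A=0$ this would contradict definition~\ref{def:negligible}. So $a>0$. Fix one such $h$.

The monodromy operators of $E$ commute, hence they have a common eigenvector. Its character extends to some $\varphi\in\Pi(X)$, because $\pi_1(F)=\pi_1(A,0)$ is a direct summand of $\pi_1(X,0)$. By~\eqref{eq:push}, after replacing $N$ with $N_{\varphi^{-1}}$ we may assume that $H^0(F,E)\neq 0$. Now
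\[
 \phi_h(Rq_*N)\;\cong\;Rq_*(E[a])
\]
is supported in the point $b$ and has non-zero cohomology in degree $-a$. By (V1) it follows that $\pH^{-a}(Rq_*N)\neq 0$. Let $Q$ be a simple subobject of this perverse sheaf. Since $q^*[a]$ is $t$-exact, its right adjoint $Rq_*[-a]$ is left $t$-exact, and so
\[
 \Hom(q^*(Q)[a],N)\;=\;\Hom(Q,Rq_*N[-a])\;=\;\Hom(Q,\pH^{-a}(Rq_*N))\;\neq\;0.
\]
Both $q^*(Q)[a]$ and $N$ are simple, so they are isomorphic. \qed

\medskip

The subtorus in this proof is read off from the micro-support by means of the Gauss map, that is, the projection $\gamma:T^*X=X\times V\to V$.

\begin{lem}\label{lem:gauss}
For every irreducible closed analytic subset $Z\subseteq X$ there is a complex subtorus $A\subseteq X$ with $\gamma(C_Z)=A^\perp$ and $Z+A=Z$.
\end{lem}

{\em Proof.} Since $\gamma$ is proper, $\gamma(C_Z)$ is an irreducible closed analytic subset of $V$. Let $a$ be its codimension. As $\dim(C_Z)=g$, every irreducible component of a fibre of $C_Z\to\gamma(C_Z)$ has dimension at least $a$.

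Take $(x,\omega)\in C_Z$ with $x\in Z_\reg$, and let $F\subseteq Z$ be an irreducible component through $x$ of the fibre over $\omega$. At each point of the dense open subset $F\cap Z_\reg$ of $F$ the form $\omega$ is conormal to $Z$. So $\omega$ restricts to zero on $F_\reg$. The images of the maps
\[
 F^{2m}\longrightarrow X,\qquad (x_1,y_1,\dots,x_m,y_m)\mapsto\sum_k\,(x_k-y_k)
\]
form an increasing sequence of irreducible closed analytic subsets. This sequence becomes stationary, and its last term is a subgroup, hence a complex subtorus $A$. It contains $F-x$, so $\dim(A)\geq a$. For large $m$ the map $(F_\reg)^{2m}\to A$ is a submersion at some point, and it pulls back $\omega$ to zero. As $\omega$ is translation invariant, this gives $\omega\in A^\perp$.

Thus the conormal bundle of $Z_\reg$ is covered by the closed analytic sets $\gamma^{-1}(A^\perp)$ with $\dim(A)\geq a$. There are only countably many subtori, so by Baire's theorem one of these sets contains a non-empty open subset of $C_Z$, and then all of $C_Z$ by irreducibility. For this subtorus we have $\gamma(C_Z)\subseteq A^\perp$, and equality holds because $\dim(A^\perp)\leq g-a$.

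In particular, every conormal vector to $Z_\reg$ annihilates $\Lie(A)$. So the invariant vector fields from $\Lie(A)$ are tangent to $Z_\reg$. For $z\in Z_\reg$ it follows that $Z$ contains a neighbourhood of $z$ in the coset $z+A$, and hence the whole coset. Passing to the closure we get $Z+A=Z$. \qed

\begin{lem}\label{lem:fibre}
Let $N\neq 0$ be a perverse sheaf on $X$. Then there are a complex subtorus $A\subseteq X$, with quotient map $q:X\to B=X/A$, and a non-empty open subset $\Omega\subseteq A^\perp$ with the following property. Every $\omega\in\Omega$ has a local primitive $h$ on a neighbourhood of some point $b\in B$ such that
\[
 \phi_{h\circ q}(N)\;\cong\;E[\dim(A)],
\]
where $E$ is a non-zero local system on the fibre $q^{-1}(b)$, extended by zero.
\end{lem}

{\em Proof.} By (V3) we have $\MS(N)=C_{Z_1}\cup\dots\cup C_{Z_r}$ with $r\geq 1$ and pairwise distinct $Z_j$. Let $A_j$ be the subtorus attached to $Z_j$ by lemma~\ref{lem:gauss}, and choose the numbering so that $A=A_1$ has minimal dimension. Put $Z=Z_1$ and $Y=q(Z)$. Then $Z=q^{-1}(Y)$, and so
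\[
 C_Z\;=\;\{(x,\omega)\mid (q(x),\omega)\in C_Y\}
 \quad\text{where}\quad C_Y\;\subseteq\;T^*B\;=\;B\times A^\perp.
\]
In particular the projection $C_Y\to A^\perp$ is surjective. We claim that all $(b,\omega)$ in a dense open subset of $C_Y$ satisfy the following conditions:
\begin{itemize}
\item[a)] $b\in Y_\reg$, and $C_Y\to A^\perp$ is a local isomorphism at $(b,\omega)$;
\item[b)] the set $q^{-1}(b)\times\{\omega\}$ does not meet $C_{Z_j}$ for any $j\neq 1$.
\end{itemize}
For a) this follows from surjectivity, since $C_Y$ is irreducible of the same dimension as $A^\perp$. For b) fix $j\neq 1$. If $A_j=A$, then $C_{Z_j}$ is the preimage of $C_{q(Z_j)}\neq C_Y$, and it suffices that $(b,\omega)\notin C_{q(Z_j)}$. If $A_j\neq A$, then $A_j\not\subseteq A$ by minimality. So $\gamma(C_{Z_j})=A_j^\perp$ meets $A^\perp$ in a proper subspace, and it suffices that $\omega$ lies outside this subspace. In both cases we have removed a proper closed analytic subset of $C_Y$, which proves the claim. Let $\Omega\subseteq A^\perp$ be the image of our dense open subset; it is open by a).

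\medskip

Fix $(b,\omega)$ satisfying a) and b). Let $h$ be the primitive of $\omega$ with $h(b)=0$ on a small ball $U\subseteq B$ around $b$ in which $Y$ is smooth. Condition a) says that the graph $U\times\{\omega\}$ of $dh$ meets the conormal bundle of $Y$ transversally at $(b,\omega)$. Equivalently, $b$ is a non-degenerate critical point of $h|_Y$. So in suitable coordinates $h|_Y=z_1^2+\dots+z_d^2$, where $d=\dim(Y)$. The part of a small ball in $Y$ where $\re(h)<0$ is then homotopy equivalent to a sphere of dimension $d-1$, or empty if $d=0$. Hence near $b$ the complex $\phi_h(\Lambda_Y)$ is the skyscraper $\Lambda_{\{b\}}[-d]$.

Now let $x$ be any point of $F=q^{-1}(b)$. By b), the set $\MS(N)$ coincides near $(x,\omega)$ with the conormal bundle of the submanifold $Z\cap q^{-1}(U)$. So (V4) and~\eqref{eq:model} give a complex of vector spaces $W$, not acyclic, such that near $x$
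\[
 \phi_{h\circ q}(N)\;\cong\;\phi_{h\circ q}(W_Z)\;\cong\;q^*\phi_h(W_Y)\;\cong\;W_F[-d].
\]
The middle isomorphism holds because $q$ is locally the projection from a product with a ball. Since $q$ is proper, we can therefore shrink $U$ so that $\phi_{h\circ q}(N)$ is supported on $F$. Its cohomology sheaves are locally constant on $F$ and not all zero. Being perverse by (V1), it is concentrated in degree $-\dim(F)=-\dim(A)$. \qed

\medskip

This completes the proof of theorem~\ref{thm:main}.

\section{Cohomology jump loci}\label{sec:spectrum}

Finally we show that theorem~\ref{thm:main}, applied to $X$ and to its quotients, determines the exact shape of the exceptional set. For $K\in\Dbc(X,\Lambda)$, $i\in\bbZ$ and $m\geq 1$ put
\[
 \calS^i_m(K)\;=\;\{\chi\in\Pi(X)\mid\dim H^i(X,K_\chi)\geq m\}.
\]
For a perverse sheaf $P$, the set $\calS(P)=\bigcup_{i\neq 0}\calS^i_1(P)$ is called its spectrum in~\cite{KW}. The complexes $R\Gamma(X,K_\chi)$ are the derived fibres of a single perfect complex on $\Pi(X)$, see~\cite[sect.~2]{BSS}. Hence $\calS^i_m(K)$ is Zariski closed, and Euler characteristics are unchanged by twists.

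By theorem~\ref{thm:main} and the perverse spectral sequence we have
\begin{equation}\label{eq:most}
 H^i(X,K_\chi)\;\cong\;H^0(X,\pH^i(K)_\chi)\quad\text{for most }\chi,
\end{equation}
and for most $\chi$ the dimension of this group is the Euler characteristic of $\pH^i(K)$. For instance, a constructible sheaf $G$ has $\pH^i(G)=0$ for $i>\dim(\Supp\,G)$. So in these degrees $H^i(X,G_\chi)=0$ for most $\chi$, which is~\cite[th.~1.2]{KW}.

For abelian varieties and $\Lambda=\bbC$, the next result is Schnell's structure theorem~\cite{Sch}. The statements about the spectrum of semisimple perverse sheaves are in~\cite[lemma~11.2]{KW}.

\begin{cor}\label{cor:spectrum}
Let $K\in\Dbc(X,\Lambda)$.
\begin{itemize}
\item[\em (a)] Each $\calS^i_m(K)$ is either thin or equal to $\Pi(X)$. In particular, the spectrum of every perverse sheaf is thin.
\item[\em (b)] Suppose that $X$ is an abelian variety, that $\Lambda=\bbC$, and that all simple constituents of the $\pH^j(K)$ are of geometric origin in the sense of~\cite[6.2.4]{BBD}. Then the cosets in {\em (a)} can be represented by torsion characters.
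\end{itemize}
\end{cor}

{\em Proof.} {\em (a)} We use induction on $g$, the case $g=0$ being trivial. Put $\calS=\calS^i_m(K)$. By~\eqref{eq:most} there is a thin set $T=\bigcup_\nu\chi_\nu\cdot\Pi(X/A_\nu)$ outside which $\dim H^i(X,K_\chi)$ is constant. If this constant is at least $m$, the closed set $\calS$ is all of $\Pi(X)$. Otherwise $\calS\subseteq T$. For the quotient maps $q_\nu:X\to X/A_\nu$ the projection formula gives
\[
 \calS\cap\bigl(\chi_\nu\cdot\Pi(X/A_\nu)\bigr)\;=\;\chi_\nu\cdot\calS^i_m\bigl(Rq_{\nu*}(K_{\chi_\nu})\bigr).
\]
By induction the right hand side is a finite union of cosets of groups $\Pi(X/A)$ with $A\supseteq A_\nu$. So $\calS$ is thin. If $K$ is perverse and $i\neq 0$, the case $\calS=\Pi(X)$ is excluded by theorem~\ref{thm:main}.

\medskip

{\em (b)} Here, and only here, we need one more known fact: a rank one local system of geometric origin on a smooth variety has finite order. Indeed, by~\cite{Sa} it is, on a dense Zariski open subset, a direct summand of the complexification of a polarizable integral variation of Hodge structure, and such summands of rank one have finite order by~\cite[cor.~4.2.8]{De}.

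We now argue as in~\cite[lemma~11.2(c)]{KW}. By section~\ref{sec:proof}, the cosets in $T$ can be taken to be the $\varphi^{-1}\cdot\Pi(X/A)$ for certain simple constituents $L_\varphi\otimes q^*(Q)[\dim(A)]$ of convolution powers of the $\pH^j(K)$. These constituents are of geometric origin. Restricting to a fibre of $q$ over a point where $Q$ has non-zero stalk, we see that the same holds for $L_\varphi|_A$. So $\varphi$ has finite order on the direct summand $\pi_1(A,0)$ of $\pi_1(X,0)$, and the coset contains a torsion character. Hence we may take all $\chi_\nu$ to be torsion. Then the complexes $Rq_{\nu*}(K_{\chi_\nu})$ again satisfy the assumption in {\em (b)}, and the induction in {\em (a)} produces only torsion cosets. \qed

\end{document}
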